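\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[The octahedral Calabi--Yau threefold]{The octahedral Calabi--Yau threefold has Mordell--Weil rank 15}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J32; 14D07, 14J27, 14J28}
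\keywords{Calabi--Yau threefold, elliptic fibration, Mordell--Weil rank, K3 surface, monodromy}

\begin{abstract}
We study an explicit elliptic threefold over the Hirzebruch surface $\F_3$ whose coefficients are built from Klein's octahedral forms. We prove that its Mordell--Weil group is $\Z^{15}$ and that it has a smooth projective Calabi--Yau model. The largest rank previously known for an elliptic Calabi--Yau threefold was $12$. We also determine the Hodge numbers and find that the threefold is rigid.
\end{abstract}

\maketitle

\section{Introduction}

How large can the Mordell--Weil rank of an elliptic Calabi--Yau threefold be? The question is of interest in geometry and also in F-theory, where the rank counts the abelian factors of the gauge group. Lee and Weigand \cite{LW} predicted on physical grounds that the rank is at most $20$ if the base is not $\PP^2$, and upper bounds have since been proved in \cite{GMPSW}. Examples have remained well below these bounds. Rank $9$ appears in \cite{MPT}. Elkies wrote down Weierstrass models of rank $10$, and Grassi and Weigand \cite{GW} gave the first smooth Calabi--Yau threefolds of that rank. To our knowledge the current record is $12$, due to Burek \cite{Burek}.

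Here we reach rank $15$ (Theorem \ref{thm}). The example is
\begin{equation}\label{eq:E}
y^2=x^3+W(4V^2-3t^4)\,x+t^2\,(t^8+44V^2t^4+W^3-16V^4),
\end{equation}
where $V=s-s^5$ and $W=1+14s^4+s^8$. For fixed $s$ this is an elliptic K3 surface, and the proof rests on the transcendental lattices of these surfaces. We never have to write down a section, and every calculation can be done by hand.

Section \ref{s:pencil} describes the pencil of K3 surfaces and its singular members. In Section \ref{s:upper} we use the local monodromy to show that all sections of the generic member are defined over $\C(s)$, and that the rank is at most $15$. The holomorphic $3$-form gives the opposite inequality in Section \ref{s:lower}. Section \ref{s:smooth} provides the smooth projective model and its Hodge numbers.

We work over $\C$. A Calabi--Yau threefold is a smooth projective threefold $X$ with trivial canonical bundle and $h^1(\OO_X)=h^2(\OO_X)=0$. For standard facts on elliptic surfaces and on K3 surfaces we refer to \cite{SS} and \cite{Huy}.

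\section{An octahedral pencil of K3 surfaces}\label{s:pencil}

Klein's octahedral forms are
\[
V=mn(m^4-n^4),\qquad W=m^8+14m^4n^4+n^8,
\]
\[
Q=m^{12}-33m^8n^4-33m^4n^8+n^{12}.
\]
They are squarefree and pairwise coprime, and they satisfy
\begin{equation}\label{eq:klein}
W^3-108V^4=Q^2.
\end{equation}
Give $\F_3$ homogeneous coordinates $m,n,t,r$ of bidegrees $(1,0)$, $(1,0)$, $(3,1)$, $(0,1)$. The anticanonical class has bidegree $(5,2)$, and $\Sigma=\{r=0\}$ is the curve of self-intersection $-3$. The forms
\begin{align*}
A&=r^4W(4V^2r^4-3t^4),\\
B&=r^2t^2\bigl(t^8+44V^2t^4r^4+(W^3-16V^4)r^8\bigr)
\end{align*}
have bidegrees $(20,8)$ and $(30,12)$. Hence $y^2=x^3+Ax+B$ defines a projective Weierstrass model $X_0\to\F_3$ with trivial dualising sheaf. In the chart $m=r=1$, $n=s$ we recover \eqref{eq:E}, and the dualising sheaf is generated by
\[
\Omega=ds\wedge\frac{dx\wedge dt}{y}.
\]

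Near the points $x=y=r=0$ the equation reads $y^2=x^3+r^2\cdot(\text{unit})$. So there is a fibre of type $IV$ over every point of $\Sigma$, and $X_0$ is locally the product of an $A_2$ singularity with a disc. Blowing up this curve of singular points gives a crepant morphism $X_1\to X_0$ which resolves them. The map $(m:n)$ defines a fibration
\[
f_1\colon X_1\to\PP^1,\qquad Y_s=f_1^{-1}(s).
\]
Each $Y_s$ is an elliptic surface over the $t$-line. We denote its fibre class by $F$, its zero section by $O$, and the two exceptional curves at $t=\infty$ by $\Theta_1,\Theta_2$. Finally, let $S\subset\PP^1$ be the set of zeros of $VWQ(81W^3+500V^4)$, and put $U=\PP^1\setminus S$.

\begin{Lemma}\label{lem:sing}
For $s\in U$ the surface $Y_s$ is a smooth K3 surface, and its only reducible fibre is the one at $t=\infty$. For $s\in S$ it is a K3 surface with the following rational double points:
\[
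\begin{array}{c|c|c|c|c}
s & W=0 & V=0 & Q=0 & 81W^3+500V^4=0\\
\hline
\text{singularities} & A_2 & A_2+8A_1 & 8A_1 & 4A_1
\end{array}
\]
At these points $X_1$ has the local analytic equations
\begin{align}
\xi\eta&=x(x^2+\eps) &&\text{at the $A_2$ point if }W=0,\label{eq:locW}\\
\xi\eta&=x(x^2+\eps^2) &&\text{at the $A_2$ point if }V=0,\label{eq:locV}\\
\xi\eta&=(t-t_1(\eps))(t-t_2(\eps)) &&\text{at each $A_1$ point},\label{eq:locI}
\end{align}
where $\eps$ is a local parameter on $\PP^1$ and $t_1,t_2$ are holomorphic.
\end{Lemma}

\begin{proof}
We may set $r=1$. Then $4A^3+27B^2=27\Delta$ with
\[
\Delta=t^4(t^8+44V^2t^4+W^3-16V^4)^2-4W^3\bigl(t^4-\tfrac43V^2\bigr)^3.
\]
Where $V\ne0$, put $u=t^4/V^2$ and $z=W^3/V^4$. This gives $\Delta=V^{10}D$ for the quintic
\[
D(u)=u(u^2+44u-16+z)^2-4z\bigl(u-\tfrac43\bigr)^3.
\]
We first parametrise its roots. Substitute $u=\frac43(1-h^2)$. Then $u^2+44u-16=\frac{16}9(h^4-35h^2+25)$, and expanding both sides shows that
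\begin{equation}\label{eq:norm}
\tfrac{243}{4}\,D=\Phi(h)\Phi(-h),\qquad \Phi(h)=16(h+1)(h^2+5h-5)^2-9z(h-1).
\end{equation}
Thus the roots of $D$, with multiplicities, are $u_i=\frac43(1-h_i^2)$, where $h_1,\dots,h_5$ are the solutions of $\varphi(h)=z$ for the rational function
\[
\varphi(h)=\frac{16(h+1)(h^2+5h-5)^2}{9(h-1)}=\frac{16(h^3+6h^2-5)^2}{9(h^2-1)}.
\]
One computes
\begin{gather*}
\varphi(h)-108=\frac{4(h+7)(2h^2+4h-7)^2}{9(h-1)},\\
\frac{\varphi'(h)}{\varphi(h)}=\frac{2h(2h^2+4h-7)}{(h^2-1)(h^2+5h-5)}.
\end{gather*}
So the critical values of $\varphi$ are $0$, $108$, $\infty$ and $\varphi(0)=-400/9$. Moreover, for $h\neq0,\pm1,\infty$ we have $\varphi(h)=\varphi(-h)$ if and only if $6h^2=5$, and then $\varphi(h)=-500/81$.

Suppose that $VW\neq0$. Then $\Delta$ does not vanish at $t=0$, and each $u_i$ gives four zeros of $\Delta$ of the same multiplicity. At these zeros $A$ vanishes only if $h_i=0$. A multiple root of $D$ requires $h_i=\pm h_j$ for some $i\ne j$, which leaves three values of $z$. For all other values the singular fibres at finite $t$ have type $I_1$.

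\emph{Case $z=-400/9$.} The only multiple root is the double root $u=4/3$. There $A=0$ and $B$ has a simple zero. The corresponding fibres have type $II$, so they are irreducible and $Y_s$ is smooth.

\emph{Case $z=-500/81$.} There is one double root, and it yields four fibres of type $I_2$. Since $z$ is not a critical value, the $h_i$ are holomorphic in $\eps$.

\emph{Case $z=108$.} By \eqref{eq:klein} this means $Q=0$. There are two double roots, which yield eight fibres of type $I_2$. The function $z-108=Q^2/V^4$ has a double zero, and the zeros of $\varphi-108$ have order $1$ or $2$. So again the $h_i$ are holomorphic in $\eps$.

It remains to treat $VW=0$. Near $x=y=t=0$ the equation then reads
\[
y^2=x^3+4V^2Wx+t^2\cdot(\text{unit}),
\]
which gives \eqref{eq:locW} and \eqref{eq:locV}. If $W=0$, then $A=0$ and the zeros of $B$ with $t\neq0$ are simple. They give fibres of type $II$, and there is no further singular point. If $V=0$, then $\Delta=t^4(t^8-W^3)^2$ and $A=-3Wt^4$, so there are eight fibres of type $I_2$. Here $z$ has a pole of order $4$ in $\eps$, while the poles of $\varphi$ have orders $1$ and $4$. Hence the $h_i$ are meromorphic in $\eps$, and so are the functions $V^2u_i$.

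In all cases, then, the two zeros of $\Delta$ which meet at a fibre of type $I_2$ are holomorphic functions $t_1(\eps),t_2(\eps)$, being fourth roots of non-vanishing holomorphic functions. Near the node of a multiplicative fibre the Weierstrass equation takes the form $\xi\eta=\Delta$, and this gives \eqref{eq:locI}. Since only rational double points occur, and $A,B$ have degrees $8,12$ in $(t,r)$, every $Y_s$ is a K3 surface.
\end{proof}

In particular the singularities of $X_1$ are isolated compound Du Val points. They are therefore terminal. We can now state our result.

\begin{Theorem}\label{thm}
There is a small projective resolution $X\to X_1$. It is a simply connected Calabi--Yau threefold, the elliptic fibration $X\to\F_3$ is flat, and
\[
\MW(X/\F_3)\cong\Z^{15}.
\]
The Hodge numbers are $h^{1,1}(X)=20$ and $h^{2,1}(X)=0$.
\end{Theorem}

Here $\MW(X/\F_3)$ is the group of points of \eqref{eq:E} over $\C(s,t)$.

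\begin{Remark}
The individual surfaces $Y_s$ are of a known kind. After rescaling, a general $Y_s$ is one of the surfaces $G^{(4)}$ of Kumar and Kuwata \cite{KK}. These are quartic base changes of the K3 surfaces attached to genus $2$ curves $C$ in \cite{Kumar,CD}. For general $C$ their rank is $12+\rho(J(C))$, and \cite{KK} contains examples of rank $15$. What we need in addition is a pencil of such surfaces whose sections are all rational over the base and whose total space is Calabi--Yau.
\end{Remark}

\begin{Remark}
We indicate where \eqref{eq:E} comes from; the proofs do not depend on this. The coefficients of $G^{(4)}$ are Siegel modular forms. Written in the four theta constants of second order, they become invariants of the reflection group $G_{31}$ (cf.~\cite{Runge,Nagano}). Using invariants of a reflection group as coefficients is the idea of Shioda's excellent families, and Elkies obtained rank $10$ in this way from $G_{33}$ (see the last section of \cite{GW}). We restricted the invariants of $G_{31}$ to the line
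\[
\bigl(m+n:\sqrt2\,m:\sqrt2\,n:i(m-n)\bigr)\subset\PP^3,
\]
chosen to lie on two Humbert surfaces of discriminant $8$.
\end{Remark}

\section{Upper bound -- local monodromy}\label{s:upper}

\subsection{}
The groups $H^2(Y_s,\Q)$, $s\in U$, form a local system with an orthogonal splitting
\[
N\oplus T.
\]
Here $N$ consists of the classes which stay algebraic under all parallel transports. For very general $s$ we have $N_s=\NS(Y_s)\otimes\Q$, and $T_s$ is the rational transcendental lattice, which is an irreducible Hodge structure. The space $N_s$ is also the rational N\'eron--Severi group of the geometric generic fibre of $f_1$. Under this identification the Galois group of $\overline{\C(s)}/\C(s)$ acts through the monodromy group. The form on $T$ has signature $(2,\rank T-2)$.

Let $q$ be a singular point of a fibre $Y_{s_0}$. For $s$ near $s_0$, the vanishing cycles at $q$ span a negative definite root lattice
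\[
R_q\subset H^2(Y_s,\Z)
\]
of type $A_1$ or $A_2$. Distinct singular points of the same fibre give orthogonal lattices. We write $\omega_s\in T_s\otimes\C$ for the class of $dx\wedge dt/y$, formed in the chart $m=1$, or in the chart $n=1$ near $s=\infty$.

\begin{Lemma}\label{lem:mono}
\begin{enumerate}
\item The local monodromy at a zero of $W$ is the reflection in a root of $R_q$. At all other points of $S$ it is trivial.
\item In a flat frame near $s_0\in S$, the class $\omega_s$ is a holomorphic function of $\sqrt\eps$, also at $\eps=0$. Its value at $\eps=0$ is the period of the minimal resolution of $Y_{s_0}$, and it is orthogonal to all $R_q$ with $q\in Y_{s_0}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Blowing up the ideal $(\xi,p_1)$ on $\xi\eta=p_1p_2$ is a small modification. It is covered by two charts $\xi\eta'=p_1$ and $\xi'\eta=p_2$. In \eqref{eq:locV} and \eqref{eq:locI} the right-hand side is a product of factors which are linear in $x$ or $t$. Repeated blow-ups therefore give a simultaneous resolution over a disc, and the monodromy is trivial. In \eqref{eq:locW} one blow-up leaves the Lefschetz degeneration $\xi'\eta=x^2+\eps$, whose monodromy is the Picard--Lefschetz reflection. This proves (1).

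After adjoining $\sqrt\eps$, the right-hand side of \eqref{eq:locW} splits as well. So a simultaneous resolution exists in all cases. The relative $2$-form extends to it without zeros, and $R_q$ is spanned by the classes of the exceptional curves over $q$. This gives (2).
\end{proof}

\begin{Lemma}\label{lem:root}
No root of any $R_q$ lies in $N$.
\end{Lemma}

\begin{proof}
A root $\delta\in R_q$ is represented by a cycle in a small ball around $q$. Hence it is orthogonal to $F,O,\Theta_1,\Theta_2$. Suppose that $\delta$ is algebraic on $Y_s$ for some $s\in U$. By Riemann--Roch, $\delta$ or $-\delta$ is effective. Since $\delta\cdot F=0$, it is supported on fibres, and by Lemma \ref{lem:sing} it lies in the span of $F,\Theta_1,\Theta_2$. But $F,O,\Theta_1,\Theta_2$ span a non-degenerate lattice, so $\delta=0$. This is absurd.
\end{proof}

\subsection{}
These two lemmas control the field of definition of the sections.

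\begin{Proposition}\label{prop:rational}
The monodromy acts trivially on $N$, and it acts on $T$ as a reflection at each of the eight zeros of $W$. The group $\MW(X_0/\F_3)$ is free of rank $18-\rank T$.
\end{Proposition}

\begin{proof}
Let $\delta$ be the root given by Lemma \ref{lem:mono}(1) at a zero of $W$. The reflection in $\delta$ preserves both $N$ and $T$, so its $(-1)$-eigenline $\Q\delta$ lies in one of them. By Lemma \ref{lem:root} we have $\delta\in T$. Thus every local monodromy is trivial on $N$. The loops around the points of $S$ generate $\pi_1(U)$, and the first claim follows.

Consequently the Galois group fixes the class of every section of the geometric generic fibre. A section is a $(-2)$-curve, so it is the only curve in its class, and it is therefore defined over $\C(s)$. This means that \eqref{eq:E} has the same points over $\C(s,t)$ as over $\overline{\C(s)}(t)$. With a single reducible fibre, of type $IV$, the Shioda--Tate formula gives the rank
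\[
\rank N-2-2=18-\rank T.
\]
Every non-zero section has height at least $4-\frac23>0$, so there is no torsion.
\end{proof}

\begin{Corollary}\label{cor:upper}
We have $\rank T\geq3$, so the Mordell--Weil rank is at most $15$.
\end{Corollary}

\begin{proof}
The form on $T$ has two positive directions, and $T$ contains a root.
\end{proof}

\section{Lower bound -- the holomorphic $3$-form}\label{s:lower}

Let $j\colon U\to\PP^1$ be the inclusion. We compute the dimension of $H^1(\PP^1,j_*T)$ and then show that this group cannot vanish. The same group governs the third cohomology of K3-fibred threefolds in \cite{DHNT}; compare also \cite{STZ}. There the Picard number of the fibres is given, whereas we use the group to find it.

\begin{Lemma}\label{lem:euler}
$\dim H^1(\PP^1,j_*T)=8-2\rank T$.
\end{Lemma}

\begin{proof}
By the theorem of the fixed part \cite[4.1.2]{Deligne}, the monodromy invariants form a Hodge substructure of $T_s$. For very general $s$ this Hodge structure is irreducible, and the monodromy is non-trivial by Proposition \ref{prop:rational}. So there are no invariants. As $T$ is self-dual, there are no coinvariants either. Hence $H^0$ and $H^2$ of $j_*T$ vanish.

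The stalk of $j_*T$ has dimension $\rank T-1$ at the eight zeros of $W$, and dimension $\rank T$ at every other point. Thus $\chi(\PP^1,j_*T)=2\rank T-8$.
\end{proof}

The next lemma is an instance of Zucker's Hodge theory \cite{Zucker}. Since our local monodromies are finite, there is a short direct proof.

\begin{Lemma}\label{lem:nonzero}
$H^1(\PP^1,j_*T)\neq0$.
\end{Lemma}

\begin{proof}
The $3$-form $\Omega$ defines a holomorphic $1$-form $\alpha=\omega_s\,ds$ on $U$ with values in $T\otimes\C$. Because $\Omega$ is a global section of the dualising sheaf, $\alpha$ has the same shape, up to sign, in the chart at $s=\infty$. Explicitly, the change of coordinates
\[
(s,t,x,y)\mapsto(s^{-1},\,s^{-3}t,\,s^{-10}x,\,s^{-15}y)
\]
takes $\Omega$ to $-\Omega$.

By Lemma \ref{lem:mono}(2), near any point of $S$ the form $\alpha$ is $d\eps$ times a function which is holomorphic in $\sqrt\eps$ in a flat frame. Its integral from $\eps=0$ is a primitive of $\alpha$. This primitive is bounded in a flat frame, and it is single-valued as a section of $T\otimes\OO$ on the punctured disc. So $\alpha$ has bounded primitives near every point of $\PP^1$, and these form a torsor under $j_*T\otimes\C$.

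Assume that $H^1(\PP^1,j_*T)=0$. Then the torsor has a global section $\sigma$. Pairing the coefficients by the intersection form, we obtain
\[
d(\sigma\cdot\overline\alpha)=(\omega_s\cdot\overline{\omega}_s)\,ds\wedge d\bar s
\]
on $U$. The integral of $\sigma\cdot\overline\alpha$ over a small circle around a point of $S$ tends to zero with the radius. By Stokes' theorem the right-hand side has integral zero over $U$. This is impossible, since $\omega_s\cdot\overline\omega_s>0$.
\end{proof}

\begin{Proposition}\label{prop:rank}
We have $\rank T=3$, $\rank N=19$ and $\MW(X_0/\F_3)\cong\Z^{15}$.
\end{Proposition}

\begin{proof}
Lemmas \ref{lem:euler} and \ref{lem:nonzero} give $\rank T\le3$. Now combine Corollary \ref{cor:upper} and Proposition \ref{prop:rational}.
\end{proof}

\section{A smooth projective model}\label{s:smooth}

\subsection{}
The local equations in Lemma \ref{lem:sing} admit small analytic resolutions, but these need not be projective. We obtain a projective one from the following two results.

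First, a projective threefold with terminal singularities has a small projective birational morphism from a $\Q$-factorial terminal threefold \cite[Cor.~4.5]{Kawamata}. Let
\[
X\to X_1
\]
be such a morphism. It is an isomorphism over the smooth locus of $X_1$, and $K_X$ is trivial. Write $f\colon X\to\PP^1$ for the induced fibration.

Second, we use inversion of adjunction \cite[5.50, 5.51]{KM}. A pair consisting of a normal threefold and a prime Cartier divisor is purely log terminal near the divisor exactly when the divisor is normal and log terminal. Each pair $(X_1,Y_s)$ has this property, and hence so does its crepant pull-back $(X,X_s)$. Here $X_s=f^{-1}(s)$ is a prime divisor because $X\to X_1$ is small. So $X_s$ is normal, and $X_s\to Y_s$ is crepant by adjunction. In other words, $X_s$ is a partial minimal resolution of $Y_s$, and it has only rational double points.

\begin{Proposition}\label{prop:smooth}
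The threefold $X$ is smooth.
\end{Proposition}

\begin{proof}
Suppose that $X$ is singular at $p\in X_{s_0}$. Then the Cartier divisor $X_{s_0}$ is singular at $p$ as well, and $p$ maps to a singular point $q$ of $Y_{s_0}$. The vanishing cycles of $f$ at $p$ span a non-zero root lattice $R_p\subset R_q$.

Since the monodromy on $N$ is trivial, $N$ is spanned by divisors on the generic fibre of $f$. Their closures in $X$ are $\Q$-Cartier, so suitable multiples are principal near $p$. Hence they are orthogonal to $R_p$, which means that $R_p\subset T$. By Proposition \ref{prop:rank}, $T$ has signature $(2,1)$. We conclude that $R_p$ has rank one, generated by a root $\delta\in T$.

Assume first that $W(s_0)=0$. By \eqref{eq:locW}, $q$ is an ordinary double point of $X_1$. Over such a point, a small projective morphism from a normal threefold is either an isomorphism or one of the two small resolutions. As $X$ is singular at $p$, it is an isomorphism. But then $R_p=R_q$ has rank two, a contradiction.

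In the remaining cases $Y_{s_0}$ has a second singular point $q'$, by Lemma \ref{lem:sing}. Choose a root $\delta'\in R_{q'}$ and let $\delta'_T$ be its orthogonal projection to $T$. Lemma \ref{lem:root} shows that $\delta'_T\ne0$. By Lemma \ref{lem:mono}(2), the limit of $\omega_s$ at $s_0$ defines a positive definite plane in $T\otimes\R$ which is orthogonal to both $\delta$ and $\delta'_T$. The orthogonal complement of this plane in $T\otimes\R$ is a line. So $\delta'_T$ is a non-zero multiple of $\delta$, and
\[
\delta\cdot\delta'=\delta\cdot\delta'_T\ne0.
\]
This contradicts the orthogonality of $R_q$ and $R_{q'}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}
By Proposition \ref{prop:smooth}, $X$ is a smooth projective threefold with trivial canonical bundle. The fibration $f$ has simply connected general fibres and no multiple fibres, so $X$ is simply connected. Hence $h^1(\OO_X)=0$, and $h^2(\OO_X)=0$ by Serre duality.

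The morphism $X_1\to X_0$ adds two curves to the fibre over each point of $\Sigma$, and $X\to X_1$ contracts only finitely many curves. Thus all fibres of $X\to\F_3$ are one-dimensional. Both varieties are smooth, so this morphism is flat. The zero section avoids the singular locus of $X_0$ and lifts to $X$. The Mordell--Weil group depends only on the generic fibre, and it was determined in Proposition \ref{prop:rank}.

All fibres of $f$ are reduced and irreducible. So restriction to the generic fibre maps $\Pic(X)\otimes\Q$ onto $N$, with kernel spanned by the class of a fibre. This gives
\[
h^{1,1}(X)=\rank\Pic(X)=19+1=20.
\]
Finally we compute the Euler number. As $X$ is smooth, the monodromy of $f$ acts on the vanishing lattice of each singular point of a fibre as a Coxeter element, which fixes no non-zero vector. By Lemma \ref{lem:mono}(1), the fibres over the eight zeros of $W$ therefore have exactly one node each, and all other fibres are smooth. Hence
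\[
e(X)=2\cdot24-8=40.
\]
From $e(X)=2\bigl(h^{1,1}(X)-h^{2,1}(X)\bigr)$ we obtain $h^{2,1}(X)=0$. \qed

\begin{Remark}
The Picard number agrees with the Shioda--Tate--Wazir formula. The $20$ classes are accounted for by $15$ independent sections, the zero section, two classes from $\F_3$, and the two exceptional divisors over $\Sigma$. In the language of F-theory, the gauge algebra of $X$ is $\mathfrak{su}(3)\oplus\mathfrak u(1)^{15}$.
\end{Remark}

\begin{Remark}
Suppose that an elliptic threefold is fibred by elliptic K3 surfaces, compatibly with its elliptic fibration, and that their periods are not constant. The generic K3 surface then has Picard number at most $19$, so the Mordell--Weil rank is at most $17$. Our example attains Picard number $19$ and loses two ranks to the fibre of type $IV$. We do not know whether $16$ or $17$ occurs for a Calabi--Yau threefold.
\end{Remark}

\begin{thebibliography}{99}

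\bibitem{Burek} D.~Burek, \emph{An elliptic Calabi--Yau threefold of Mordell--Weil rank twelve}, preprint (2026), arXiv:2610.01276.

\bibitem{CD} A.~Clingher, C.~F.~Doran, \emph{Lattice polarized K3 surfaces and Siegel modular forms}, Adv. Math. \textbf{231} (2012), 172--212.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{DHNT} C.~F.~Doran, A.~Harder, A.~Y.~Novoseltsev, A.~Thompson, \emph{Calabi--Yau threefolds fibred by high rank lattice polarized K3 surfaces}, arXiv:1701.03279.

\bibitem{GMPSW} A.~Grassi, R.~Miranda, K.~Paranjape, V.~Srinivas, T.~Weigand, \emph{Bounds on the Mordell--Weil rank of elliptic fibrations}, preprint (2026), arXiv:2603.24666.

\bibitem{GW} A.~Grassi, T.~Weigand, \emph{Elliptic threefolds with high Mordell--Weil rank}, Commun. Number Theory Phys. \textbf{16} (2022), arXiv:2105.02863.

\bibitem{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

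\bibitem{Kawamata} Y.~Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988), 93--163.

\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Kumar} A.~Kumar, \emph{K3 surfaces associated with curves of genus two}, Int. Math. Res. Not. (2008), Art. ID rnm165.

\bibitem{KK} A.~Kumar, M.~Kuwata, \emph{Inose's construction and elliptic K3 surfaces with Mordell--Weil rank $15$ revisited}, arXiv:1604.00738.

\bibitem{LW} S.-J.~Lee, T.~Weigand, \emph{Swampland bounds on the abelian gauge sector}, Phys. Rev. D \textbf{100} (2019), 026015.

\bibitem{MPT} D.~R.~Morrison, D.~S.~Park, W.~Taylor, \emph{Non-Higgsable abelian gauge symmetry and F-theory fiber products of rational elliptic surfaces}, Adv. Theor. Math. Phys. \textbf{22} (2018), 177--245.

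\bibitem{Nagano} A.~Nagano, \emph{Sequence of families of lattice polarized K3 surfaces, modular forms and degrees of complex reflection groups}, arXiv:2108.08168.

\bibitem{Runge} B.~Runge, \emph{On Siegel modular forms, part I}, J. Reine Angew. Math. \textbf{436} (1993), 57--85.

\bibitem{SS} M.~Sch\"utt, T.~Shioda, \emph{Elliptic surfaces}, Adv. Stud. Pure Math. \textbf{60} (2010), 51--160.

\bibitem{STZ} X.~Sun, S.-L.~Tan, K.~Zuo, \emph{Families of K3 surfaces over curves satisfying the equality of Arakelov--Yau's type and modularity}, arXiv:math/0205213.

\bibitem{Zucker} S.~Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979), 415--476.

\end{thebibliography}

\end{document}
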